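# Dimer Order and Spin Gap of Frustrated Spin-Peierls Chains with Quantum Phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the frustrated spin-Peierls chain with quantum phonons has long-range dimer order and a spin gap when $|J_2-J_1/2|+\min(g,\omega)\le\varepsilon(J_1+g)$. Here $g$ is the lattice relaxation energy, $\omega$ is the phonon frequency, and $\varepsilon$ is a small universal constant. This region includes every frequency at weak coupling, every coupling for slow phonons, and any fixed $J_2$ at strong coupling. The spin gap is of order $J_1+g$ and does not shrink as $\omega\to0$. The same results hold in a second region at high frequency. The proof uses a scaling inequality for the lattice phase field.

## I. Introduction

The frustrated spin-Peierls chain with a dynamical lattice is of interest for two reasons. First, in compounds such as CuGeO$_3$ the second-neighbor exchange is large and the phonon frequency is comparable to the exchange. Second, the model escapes the usual exact methods. Frustration destroys reflection positivity, and soft phonons remove the gap on which perturbation theory depends.

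The rigid $J_1$–$J_2$ chain has two exact dimer ground states at $J_2=J_1/2$ [1], with a gap above them [2,3]. It dimerizes for $J_2/J_1$ above a critical value [4], numerically $0.2411$ [5]. Zang, Bishop and Schmeltzer [6] coupled this chain to the lattice. They derived lowest-order scaling equations in the adiabatic and high-frequency limits. Assuming a static distortion of period two, they estimated the energy, dimerization and gap by a bond-operator mean field. Finite frequencies were later treated by effective Hamiltonians and numerical methods [7–10].

Rigorous results are more limited. Lieb and Nachtergaele [11] proved that a static lattice has a minimizer of period at most two when $J_2=0$. Stability theorems for gapped phases [12] cover the rigid chain near $J_2=J_1/2$. These theorems, and their versions for unbounded interactions [13], need a perturbation that is small compared with the unperturbed gap, which here is at most $\omega$. The results of Ref. [14] on gapless magnets use energy barriers that grow with the size of a domain, which a chain does not have. We know of no earlier proof of order in the frustrated chain that is uniform in $\omega$.

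We study the Hamiltonian of Ref. [6], with a magnetic field $B$ added, on a ring of spins $1/2$:

$$H=\sum_x\big[(J_1-\beta u_x)\,b_x+J_2\,\vec S_x\cdot\vec S_{x+2}-BS^z_x+T_x\big].\tag{1}$$

Here $b_x=\vec S_x\cdot\vec S_{x+1}$ and $T_x=p_x^2/2M+Ku_x^2/2-\omega/2\ge0$, with $J_1,K>0$ and $\omega=\sqrt{K/M}$. We include the adiabatic limit $\omega=0$, where the $u_x$ are numbers and all energies are also minimized over them.

Put $g=\beta^2/K$ and $\Lambda=J_1+g$. Define

$$\eta_1=\big|J_2-\tfrac{J_1}{2}\big|+\min(g,\omega)+|B|,\qquad e_1=-\tfrac38J_1-\tfrac{9}{64}g,\tag{2}$$

and, for $\omega>0$,

$$\eta_2=\big|J_2-\tfrac{J_1}{2}-\tfrac g8\big|+\Lambda\sqrt{g/\omega}+|B|,\qquad e_2=-\tfrac38J_1-\tfrac{3}{16}g.\tag{3}$$

Let $E_N$ be the ground state energy on $N$ sites, and $E_N(m)$ the lowest energy with total $S^z=m$. The dimer operator $D_x=(-1)^x(b_x-b_{x+1})$ has expectation $\pm3/4$ in the two perfect dimer states.

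**Theorem.** *There are universal constants $c,C>0$ with the following property. For every $\theta>0$ there are $\varepsilon>0$ and $N_0$, depending only on $\theta$, such that if $\eta_i\le\varepsilon\Lambda$ for $i=1$ or $i=2$, then for all even $N\ge N_0$:*

*(i) $|E_N/N-e_i|\le C\eta_i$.*

*(ii) $c\Lambda\le\min_{m\ne0}E_N(m)-E_N\le C\Lambda$, and $E_{N+1}-e_i\ge E_N+c\Lambda$.*

*(iii) Every state of energy at most $E_N+\varepsilon\Lambda$ satisfies $|\langle D_xD_y\rangle-9/16|\le\theta$ for all $x,y$ at distance at least $\sqrt{N_0}$.*

*(iv) If $\omega=0$, $g>0$ and $N\ge N_0\sqrt{\Lambda/g}$, every minimizing lattice configuration is within $\theta|\beta|/K$, uniformly in $x$, of one of the two patterns in which $u_x$ alternates between $-3\beta/4K$ and $0$.*

Part (ii) gives the spin gap and the soliton energy, both with lattice relaxation included. Since $B$ may vary, it also gives a plateau at zero magnetization. Part (iii) is long-range dimer order.

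In Sec. II we show that an energy barrier for the phase field on one length scale persists on all larger scales. In Sec. III we establish the barrier on the first scale and prove the theorem. Section IV is a summary.

From now on $\Lambda=1$, and $C$ denotes universal constants that may change from line to line. Operator inequalities are meant as quadratic forms. At $\omega=0$ they hold for each configuration $u$.

## II. Scaling Theory

In this section the ring has $L$ sites, with $L$ even or odd, and we assume only $|J_2|\le1$. We fix a number $E\le E_L$ and write $\mathcal H=H-E\ge0$.

### A. Phonon energy

Let $X$ be a Hermitian spin operator and $\lambda>0$. Since $X$ commutes with the oscillators, shifting $u_x$ gives

$$\lambda T_x-\beta u_xX\ge-gX^2/2\lambda.\tag{4}$$

Delete from $H$ the terms $T_x-\beta u_xb_x$ for the bonds in a set $A$. What remains is at least $E_L$, because the deleted terms have zero mean when those oscillators are in their ground states. By (4), each deleted term is at least $T_x/2-9g/16$. Hence $\sum_{x\in A}T_x\le2\mathcal H+\frac98g|A|$.

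Apply this to $A=\{x:\lambda_x>a\}$ and integrate over $a$. For any weights $0\le\lambda_x\le\lambda$ we obtain

$$\sum_x\lambda_xT_x\le2\lambda\mathcal H+\tfrac98g\sum_x\lambda_x.\tag{5}$$

Neither (4) nor (5) involves $\omega$. This is the source of the uniformity in the theorem.

### B. Phase field

Extend each configuration $\sigma$ of the $S^z_x$ periodically to $\mathbb Z$. Define heights by $h_0=0$ and $h_y-h_{y-1}=S^z_y$. Then $h_y\in\mathbb Z+y/2$ and $h_{y+L}=h_y+m$. Fix an integer $\ell$ with $2\le\ell\le L$, put $\ell_j=2^j\ell$, and define

$$\phi_j(x)=\frac1{\ell_j}\sum_{y=x}^{x+\ell_j-1}h_y,\qquad\text{so that}\quad\phi_{j+1}(x)=\tfrac12\big[\phi_j(x)+\phi_j(x+\ell_j)\big].\tag{6}$$

This is a lattice version of the boson phase field. Its exponential is a local Lieb–Schultz–Mattis twist, a known order parameter for valence-bond states [15]. A connection between bounded height fluctuations and broken translation symmetry was established in Ref. [16].

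In a dimer state the field is pinned near a point of $\frac12\mathbb Z$. For a finite set $A$ of real numbers, we measure the failure of pinning by

$$\Psi(A)=\max\big\{4\,\mathrm{dist}(t,\tfrac12\mathbb Z):\ \min A\le t\le\max A\big\}\in[0,1].\tag{7}$$

We call $[\min A,\max A]$ the hull of $A$. The following properties are immediate:

- $\Psi$ increases with the hull, and equals $1$ if the hull has length at least $1/2$.
- If the hulls of $A$ and $A'$ meet, then $\Psi(A\cup A')=\max\{\Psi(A),\Psi(A')\}$.
- Moving each point by at most $d$ changes $\Psi$ by at most $4d$. A common shift by an element of $\frac12\mathbb Z$ leaves it unchanged.

**Proposition.** *Let $0<\mu\le1$ and $s\ge0$. Suppose that*

$$\mathcal H\ge\mu\,\Psi\{\phi_0(x),\phi_0(x+1)\}-s\qquad\text{for all }x.\tag{8}$$

*Then, with $s_*=s+C\ell^{-1/3}\ln\ell$,*

$$\mathcal H\ge\mu-s_*\qquad\text{in every sector with }m\ne0,\tag{9}$$

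$$\mathcal H\ge\mu\,\Psi\{\phi_0(x),\phi_0(y)\}-s_*\qquad\text{for }0\le y-x\le L.\tag{10}$$

### C. Scaling of the barrier

The basic step replaces several lower bounds on $\mathcal H$ by their maximum. It combines the IMS localization formula [17] with exponential weights like those used for noisy maximization in Ref. [18].

**Lemma 1.** *Let $F_1,\dots,F_q$ be functions of $\sigma$ with values in $[0,1]$. Suppose that exchanging the spins on bond $x$ changes each $F_i$ by at most $d_x$, where $\sum_xd_x^2\le\Gamma$. If $\mathcal H\ge\mu F_i-s$ for every $i$, with $0<\mu\le1$ and $s\ge0$, then for every $\kappa>0$*

$$\mathcal H\ge\mu\max_iF_i-s-\frac{\ln q}{\kappa}-\frac{\kappa^2\Gamma}{2}.\tag{11}$$

*Proof.* Define $\chi_i>0$ by $\chi_i^2=e^{\kappa F_i}/\sum_je^{\kappa F_j}$. The distribution $\chi_i^2$ has entropy at most $\ln q$, so $\sum_i\chi_i^2F_i\ge\max_iF_i-(\ln q)/\kappa$. Therefore

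$$\sum_i\chi_i\mathcal H\chi_i\ge\mu\max_iF_i-s-(\ln q)/\kappa.$$

We compare the left side with $\mathcal H$. The matrix element of $\sum_i\chi_i\mathcal H\chi_i-\mathcal H$ between $\sigma$ and $\sigma'$ is

$$-\tfrac12H_{\sigma\sigma'}\sum_i\big[\chi_i(\sigma)-\chi_i(\sigma')\big]^2.$$

Now $d\chi_i=\frac\kappa2\chi_i\big(dF_i-\sum_j\chi_j^2\,dF_j\big)$. Integrating along the segment from $F(\sigma)$ to $F(\sigma')$ bounds the sum of squares by $\frac{\kappa^2}4\max_i|F_i(\sigma)-F_i(\sigma')|^2$.

The off-diagonal part of $\vec S_x\cdot\vec S_y$ exchanges two antiparallel spins with amplitude $1/2$. An exchange of antiparallel second neighbors is a succession of two exchanges on adjacent bonds. With $\lambda_x=\kappa^2d_x^2/16$, it follows that

$$\sum_i\chi_i\mathcal H\chi_i-\mathcal H=\sum_x\big[(J_1-\beta u_x)X_x+J_2X'_x\big],$$

where the Hermitian spin operators satisfy $\|X_x\|\le\lambda_x$ and $\|X'_x\|\le2(\lambda_x+\lambda_{x+1})$.

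By (4), $-\beta u_xX_x\le\lambda_xT_x+g\lambda_x/2$. Put $t=\kappa^2\Gamma/16\ge\sum_x\lambda_x$. By (5), the difference above is at most

$$2t\mathcal H+\big(J_1+4|J_2|+\tfrac{13}8g\big)t\le2t\mathcal H+6t.$$

Thus $(1+2t)\mathcal H\ge Y$, where $Y=\mu\max_iF_i-s-(\ln q)/\kappa-6t$. Since $Y\le1$, we have $Y/(1+2t)\ge Y-2t$, which gives (11). ∎

*Proof of the Proposition.* Let $n$ be the first index with $\ell_n\ge L$, so that $\ell_n<2L$. For $j\le n$ put

$$R_j(x)=\{\phi_j(y):\ x\le y\le x+\ell_j+1\}.$$

Up to a common integer shift, an exchange on bond $z$ changes only the heights $h_y$ with $y\equiv z\pmod L$, and changes each by at most $1$. It therefore changes each $\phi_j(y)$ by at most $2/\ell_j$. At most $2\ell_j+1$ bonds affect $R_j(x)$.

So for the functions $\Psi$ of subsets of $R_j(x)$ we may take $\Gamma=(2\ell_j+1)(8/\ell_j)^2\le192/\ell_j$. For unions of such sets we may add the values of $\Gamma$. When $\Gamma\le768/\ell_j$ and $q\le\ell_j+1$, the choice $\kappa=\ell_j^{1/3}$ makes the loss in (11) at most

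$$\delta_j=C\ell_j^{-1/3}\ln\ell_j.$$

These losses are summable: $\delta=\sum_j\delta_j\le C\ell^{-1/3}\ln\ell$.

(a) *Increasing the scale.* Suppose (8) holds for $\phi_j$ with constant $s_j$. The maximum of $\Psi\{\phi_j(y),\phi_j(y+1)\}$ over $x\le y\le x+\ell_j$ is $\Psi(R_j(x))$. Lemma 1 gives

$$\mathcal H\ge\mu\Psi(R_j(x))-s_j-\delta_j.$$

By (6), the hull of $R_j(x)$ contains $\phi_{j+1}(x)$ and $\phi_{j+1}(x+1)$. So (8) holds for $\phi_{j+1}$ with $s_{j+1}=s_j+\delta_j$. By induction,

$$\mathcal H\ge\mu\Psi(R_j(x))-s-\delta\qquad\text{for all }x\text{ and all }j\le n.\tag{12}$$

The set $R_n(x)$ contains both $\phi_n(x)$ and $\phi_n(x+L)=\phi_n(x)+m$. If $m\ne0$ then $|m|\ge1/2$, so $\Psi(R_n(x))=1$. This proves (9).

(b) *Returning to the first scale.* Put $U_j(x)=R_j(x)\cup\dots\cup R_n(x)$. For this set we may take $\Gamma=384/\ell_j$. The hulls of $R_j(x)$ and $U_{j+1}(x)$ share the point $\phi_{j+1}(x)$. Starting from (12), apply Lemma 1 with $q=2$ for $j=n-1,\dots,0$. The result is

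$$\mathcal H\ge\mu\Psi(U_0(x))-s-2\delta.$$

For $0\le y-x\le L$, both $U_0(x)$ and $U_0(y)$ contain $\phi_n(y)$. One more use of Lemma 1 gives $\mathcal H\ge\mu\Psi(U_0(x)\cup U_0(y))-s-3\delta$. This implies (10). ∎

## III. Valence-Bond Solution

### A. Frustrated $J_1$–$J_2$ model

Let $P_x$ project onto total spin $3/2$ of the sites $x-1,x,x+1$, so that

$$b_{x-1}+b_x+\vec S_{x-1}\cdot\vec S_{x+1}=\tfrac32P_x-\tfrac34.$$

Let $\tau_x=b_x+3/4$ be the triplet projector on bond $x$. Then $P_x\le\tau_{x-1}$ and $P_x\le\tau_x$.

A *window* is a set $W=\{x+1,\dots,x+\ell\}$, where from now on $\ell\ge12$. Let $Q^+$ project onto singlets on all bonds $(y,y+1)\subset W$ with $y$ odd, and $Q^-$ onto singlets on those with $y$ even. Let $G_W$ project onto the span of their two ranges.

We use one published result [2,3]. The ground space of the open Majumdar–Ghosh chain on $W$ is the range of $G_W$, and there is a $\gamma>0$, independent of $\ell$, such that

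$$\sum_{y=x+2}^{x+\ell-1}P_y\ge\gamma(1-G_W).\tag{13}$$

The product of the singlet projectors on two adjacent bonds has norm $1/2$. Dividing $W$ into disjoint triples of sites, we get

$$\|G_W-Q^+-Q^-\|\le\|Q^+Q^-\|\le2^{-\lfloor\ell/3\rfloor}.\tag{14}$$

The first inequality holds because the nonzero eigenvalues of $Q^++Q^-$ lie within $\|Q^+Q^-\|$ of $1$. We also note that for any operator $0\le A\le1$,

$$A\le(1-G_W)A(1-G_W)+2\|AG_W\|\le1-G_W+2\|AG_W\|.\tag{15}$$

Write $A\approx A'$ when $\|A-A'\|\le C\ell^{-1/2}$. Define

$$F_x=\Psi\{\phi_0(x),\phi_0(x+1)\},\qquad w_x=\cos2\pi\phi_0(x).$$

Since $h_x\in\mathbb Z+x/2$, both operators act only on $W$.

On the range of $Q^+$, the heights at all even $y\in[x,x+\ell]$ have a common integer value $a$. At odd interior $y$ we have $h_y-a=S^z_y$, and these are independent signs $\pm1/2$, one for each singlet. The end points contribute $O(1/\ell)$ to $\phi_0$. Hence $(\phi_0(x)-a)Q^+\approx0$, and likewise for $\phi_0(x+1)$. The same holds for $Q^-$ with $a\in\mathbb Z+\frac12$.

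It follows that $F_xQ^\pm\approx0$ and $w_xQ^\pm\approx\pm Q^\pm$. By (14) and (15),

$$F_x\le1-G_W+C\ell^{-1/2},\qquad G_Ww_xG_W\approx Q^+-Q^-.\tag{16}$$

Now let bond $y$ and its two neighboring bonds lie in $W$. In one dimer pattern $b_y=-3/4$. In the other its two spins belong to different singlets, so it has zero mean. The cross terms are small by (14). Therefore

$$G_Wb_yG_W\approx-\tfrac38G_W\big[1-(-1)^yw_x\big]G_W,\qquad G_WD_yG_W\approx\tfrac34G_Ww_xG_W,\tag{17}$$

where the second relation requires the same condition on bond $y+1$.

### B. Frustrated spin-Peierls model

Fix $i$ and write $\eta=\eta_i$ and $e=e_i$. Put $V_x=T_x-\beta u_xb_x$. In both cases we decompose

$$H-Le=\sum_xk_x,\qquad k_x\ge\tfrac7{64}P_x-\eta.\tag{18}$$

(a) *Weak coupling or low frequency* ($i=1$). Take

$$k_x=\tfrac34J_1P_x+\tfrac12(V_{x-1}+V_x)+\tfrac9{64}g+\big(J_2-\tfrac{J_1}2\big)\vec S_{x-1}\cdot\vec S_{x+1}-BS^z_x.$$

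Both $b_{x-1}$ and $b_x$ commute with $P_x$, and both equal $1/4$ where $P_x=1$. Where $P_x=0$, they act on the two spin-$1/2$ multiplets as $-\frac14+\frac12\vec n\cdot\vec\rho$ and $-\frac14+\frac12\vec n'\cdot\vec\rho$. Here $\vec\rho$ are Pauli matrices, and the unit vectors satisfy $\vec n\cdot\vec n'=-1/2$.

The vectors $\vec n+\vec n'$ and $\vec n-\vec n'$ are orthogonal, with lengths $1$ and $\sqrt3$. So in any state with $P_x=0$, writing $t=-\langle(\vec n+\vec n')\cdot\vec\rho\rangle$,

$$\langle b_{x-1}\rangle^2+\langle b_x\rangle^2\le\frac{(1+t)^2+3(1-t^2)}8=\frac9{16}-\frac{(t-1/2)^2}4.\tag{19}$$

Use $T_x\ge Ku_x^2/2-\omega/2$, and minimize over the two displacements in each sector of $P_x$. This gives

$$V_{x-1}+V_x\ge-\tfrac9{32}g+\tfrac7{32}gP_x-\omega.$$

By (4) we also have $V_x\ge-9g/32$, so the same inequality holds with $g/2$ in place of $\omega$. Together these prove (18).

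(b) *High frequency* ($i=2$). Put $J=J_1+g/4$ and $\tilde V_x=V_x+gb_x^2/2$. By (4), $\tilde V_x\ge0$. Since $b_x^2=3/16-b_x/2$, the decomposition (18) holds with

$$k_x=\tfrac34JP_x+\tfrac12(\tilde V_{x-1}+\tilde V_x)+\big(J_2-\tfrac J2\big)\vec S_{x-1}\cdot\vec S_{x+1}-BS^z_x.$$

Removing a soliton changes the parity of the ring, so we treat two lengths together. For even $N$ define

$$\hat E=\min\{E_N-Ne,\ E_{N+1}-(N+1)e\}.$$

On either ring, $L=N$ or $L=N+1$, we set $\mathcal H=\sum_xk_x-\hat E\ge0$.

**Lemma 2.** *Let the sites $y,\dots,z$ form an arc of $r$ sites, with $4\le r\le N-2$. Then*

$$\sum_{y<x<z}k_x+\tau_y+\tau_{z-1}\ge\hat E-C\eta(N-r).\tag{20}$$

*Proof.* Take any state of the spins and bond oscillators of the arc. Close the arc by inserting singlet pairs, forming a ring of $N$ or $N+1$ sites according to the parity of $r$. Call the inserted singlet bonds and the two end bonds $y$ and $z-1$ *strong*. Call the other new bonds *weak*.

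Put each strong oscillator in its ground state shifted to $u=-3\beta/4K$. On the end bonds this replaces the old oscillator state. Put each weak oscillator in its unshifted ground state. By the definition of $\hat E$, the new ring has $\sum_x\langle k_x\rangle\ge\hat E$. It remains to bound this sum from above.

In case (a), $\langle V_x\rangle=-9g/32+\frac34g\langle\tau_x\rangle$ on strong bonds, and $\langle V_x\rangle=0$ on weak bonds. Thus $\langle k_x\rangle=0$ at every inserted site. The old $\langle V_{z-1}\rangle$ was at least $-9g/32$, so $\langle k_{z-1}\rangle$ has risen by at most $\frac38g\langle\tau_{z-1}\rangle$. Using $P_z\le\tau_{z-1}$,

$$\langle k_z\rangle\le\big(\tfrac34J_1+\tfrac38g\big)\langle\tau_{z-1}\rangle+|B|/2.$$

The other end is similar, and the remaining terms are unchanged. The total coefficient of each $\langle\tau\rangle$ is $3/4$, which proves (20).

In case (b), $\langle\tilde V_x\rangle=\frac12g\langle\tau_x\rangle$ on strong bonds, and the old $\langle\tilde V_x\rangle$ was nonnegative. Leaving aside $\tilde V_x$ on the weak bonds, the same count gives the coefficient $\frac34J+\frac12g\le1$.

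Now apply the Lang–Firsov unitary [19] $\mathcal U_x=\exp(-i\beta b_xp_x/K)$ on every weak bond. These bonds are disjoint, and $\tilde V_x=\mathcal U_xT_x\mathcal U_x^\dagger$. So $\langle\tilde V_x\rangle$ becomes zero on all of them. Each $\mathcal U_x$ moves the state by at most $\frac34\sqrt{g/2\omega}\le\eta$ in norm.

The other terms affected by the unitaries involve only spins and strong oscillators. Those oscillators remain in a product state, so we may average over them. This leaves at most $C(N-r)$ spin operators of norm at most $C$, each affected by at most two unitaries. Their total change is at most $C\eta(N-r)$. ∎

The same trial state, built from singlets alone, gives $E_N\le Ne+C\eta N$. With (18), this proves part (i) of the theorem.

### C. Barrier on the first scale

**Lemma 3.** *Let $N\ge4\ell^2$ and $\eta\le\ell^{-3}$, and put $\mu=\min(1,7\gamma/64)$. On both rings, and for every window $W$,*

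$$\mathcal H\ge\mu(1-G_W)-C/\ell.\tag{21}$$

*Proof.* It suffices to consider a state with $\langle\mathcal H\rangle\le1$. Let $I$ consist of $W$ and $\ell$ further consecutive windows on each side, so that $|I|\le3\ell^2$.

Apply (20) to the arc whose interior is the complement of $I$. Since $\tau\le1$, we get $\sum_{x\in I}\langle k_x\rangle\le C$. By (18), $\sum_{x\in I}\langle P_x\rangle\le C$. By (13), on each side of $W$ there is then a window $Y\subset I$ with $\langle1-G_Y\rangle\le C/\ell$.

We cut the ring inside these two windows, at positions adapted to the local dimer pattern. Write the left window as $Y=\{z-1,\dots,z+\ell-2\}$. Let $\Pi$ project onto singlets on the bonds $(z+2,z+3),(z+4,z+5),\dots$ inside $Y$. Define the projector

$$\Omega=\tau_z\Pi+\tau_{z-1}(1-\Pi).$$

On the dimer pattern containing bond $z$, we have $\Pi=1$ and $\tau_z=0$. On the other pattern $\tau_{z-1}=0$, and the restriction of $\Pi$ has norm at most $C2^{-\ell/3}$, as in (14). Hence $\|\Omega G_Y\|\le C2^{-\ell/3}$, and (15) gives $\langle\Omega\rangle\le C/\ell$. Define $\Pi'$ and $\Omega'$ in the right window by reflection.

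To each of the four joint eigenvalues of $\Pi$ and $\Pi'$ we assign an arc avoiding $W$. It ends at $z+1$ if $\Pi=1$ and at $z$ if $\Pi=0$, and its other end is chosen in the same way by $\Pi'$. None of the four arcs meets the sites on which $\Pi$ and $\Pi'$ act. We may therefore multiply (20) for each arc by the corresponding joint spectral projector, and add.

Let $A$ be the interior of the longest arc. The shorter arcs omit at most two of the terms $k_x$ with $x\in A$. These terms commute with $\Pi$ and $\Pi'$ and are at least $-\eta$. We obtain

$$\sum_{x\in A}k_x+\Omega+\Omega'\ge\hat E-C/\ell.$$

The complement of $A$ contains $W$ and lies in $I$. By (13) and (18),

$$\sum_{x\notin A}k_x\ge\mu(1-G_W)-3\ell^2\eta.$$

Adding the two inequalities and taking the expectation gives (21). ∎

### D. Excitation gap and ground state properties

We take $\varepsilon=\ell^{-3}$ and $N_0=4\ell^2$, with $\ell$ to be chosen large. Then $|J_2|\le\frac12+\eta\le1$, so Sec. II applies. By (16) and (21), hypothesis (8) holds on both rings with $s=C\ell^{-1/2}$. The Proposition therefore holds with

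$$s_*=C\ell^{-1/3}\ln\ell.$$

We require $s_*\le\mu/2$ and set $c=\mu/2$.

(a) *Spin gap.* On the odd ring $m$ is never zero, so (9) gives $E_{N+1}-(N+1)e\ge\hat E+c$. The minimum defining $\hat E$ is thus attained on the even ring, where $\mathcal H=H-E_N$. Both lower bounds in (ii) now follow from (9).

For the upper bound, apply $2S^x_0$ to a ground state, which has $m=0$. The result lies in the sectors $m=\pm1$. Only boundedly many terms of $H$ change, and by (4) and (5) the energy rises by at most $C$.

(b) *Dimer order.* Consider a state of the even ring with $\langle\mathcal H\rangle\le\varepsilon$. Write $\Psi=\Psi\{\phi_0(x),\phi_0(y)\}$. If $\Psi<1$, both fields lie within $\Psi/4$ of the same point of $\frac12\mathbb Z$, so $w_xw_y\ge\cos^2(\pi\Psi/2)$. In all cases, then, $1-w_xw_y\le3\Psi$. By (10) and (21),

$$\langle1-w_xw_y\rangle\le Cs_*,\qquad\langle1-G_W\rangle\le C/\ell\tag{22}$$

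for all $x$, $y$ and $W$.

If $x$ and $y$ are at distance at least $2\ell$, center disjoint windows $W$ and $W'$ on them. Let $w$ and $w'$ be the corresponding twist operators. By (22), inserting or removing $G_WG_{W'}$ changes the expectation of a bounded operator by $O(\ell^{-1/2})$. So (17) gives

$$\langle D_xD_y\rangle=\tfrac9{16}\langle ww'\rangle+O(\ell^{-1/2})=\tfrac9{16}+O(s_*).\tag{23}$$

This proves (iii) once $\ell$ is large enough.

(c) *Adiabatic limit.* Let $\omega=0$, let $u$ be a minimizer, and let $\psi$ be a ground state of $H(u)$. Minimizing over $u_x$ at fixed $\psi$ gives $u_x=\beta\langle b_x\rangle/K$. Since $(w_x-w_y)^2\le2(1-w_xw_y)$, Eqs. (17) and (22) give

$$\langle b_x\rangle=-\tfrac38\big[1-(-1)^x\langle w_0\rangle\big]+O(s_*^{1/2}).\tag{24}$$

We must show that $|\langle w_0\rangle|$ is close to $1$. Put $\Delta=\sum_x(-1)^xb_x=\frac12\sum_xD_x$, and let $v^2$ be its variance in $\psi$. By (23) and (24),

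$$v^2=(3N/8)^2\big[1-\langle w_0\rangle^2+O(s_*^{1/2})\big].$$

Replacing $u_x$ by $u_x+(-1)^xt$ cannot bring the energy below $E_N$. Optimizing over $t$, we find that every spin state $\varphi$ obeys

$$\langle H(u)-E_N\rangle_\varphi\ge\frac g{2N}\big(\langle\Delta\rangle_\varphi-\langle\Delta\rangle_\psi\big)^2.$$

If $v>0$, we use a trial state of the Horsch–von der Linden type [20],

$$\varphi=\big[\psi\pm v^{-1}(\Delta-\langle\Delta\rangle_\psi)\psi\big]/\sqrt2.$$

For one choice of sign, the right side is at least $gv^2/2N$. The left side equals $\langle[\Delta,[H(u),\Delta]]\rangle_\psi/4v^2$. This is at most $CN/v^2$, because $|J_1-\beta u_x|\le1$.

Thus $v^2/N^2\le C/(N\sqrt g)\le C/N_0$, and $\langle w_0\rangle^2=1+O(s_*^{1/2})$. For large $\ell$, Eq. (24) now gives (iv). This completes the proof of the theorem. ∎

At $J_2=J_1/2$, $B=\omega=0$ and $g>0$, the solution is exact for every stiffness. Here $k_x\ge0$, and the two dimer states, which remain eigenstates under bond alternation [21], have $\langle k_x\rangle=0$. Any minimizer must therefore give equality in (19), which forces $\{\langle b_{x-1}\rangle,\langle b_x\rangle\}=\{-3/4,0\}$ for every $x$. On an even ring the two dimer states are thus the only minimizers over all lattice configurations, and $E_N=Ne_1$.

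## IV. Summary

We have proved long-range dimer order, a spin gap and a positive soliton energy for the frustrated spin-Peierls chain in the regions $\eta_1\le\varepsilon\Lambda$ and $\eta_2\le\varepsilon\Lambda$. There the gapped dimer phase found by approximate methods in Ref. [6] is established with the full lattice dynamics and with no assumption on the distortion. At weak coupling the result holds at every frequency, from the adiabatic to the antiadiabatic limit. The Proposition of Sec. II needs no small coupling, so it also provides a one-scale criterion for a spin gap elsewhere in the phase diagram.

Some restriction involving both $g$ and $\omega$ is to be expected. As $\omega\to\infty$ the model formally becomes the rigid chain with $J_1$ replaced by $J_1+g/4$. At $J_2=J_1/2$, the numerical critical value [5] then indicates a gapless phase for $g\gtrsim4.3J_1$.

We have not evaluated $\varepsilon$, and the value our proof would give is very small. The theorem therefore does not locate the phase boundary or reach the parameters of a particular compound. It gives no gap within the sector $m=0$, which contains the soft phonons. Away from $J_2=J_1/2$, it shows that the adiabatic minimizers are uniformly close to period two, but not that they are exactly periodic.
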